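\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\As{\mathcal{A}}
\def\Ds{\mathcal{D}}
\def\Ps{\mathcal{P}}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\dom}{dom}

\title{On the monotone complexity of duality pairs of directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A duality pair $(\As,\Ds)$ splits the directed graphs into two classes, and telling these apart is a monotone problem. We show that every monotone circuit for such a problem can be simulated by local propagation. For an arbitrary duality pair, monotone circuits of polynomial size exist if and only if non-recursive Datalog programs of polynomial size and with a bounded number of variables exist. In particular the circuits can always be made symmetric.

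When $\Ds$ is finite the simulation is efficient enough to determine exponents. On $N$-vertex graphs finite dualities need $O(N^2)$ gates, while every infinite-finite antichain duality needs $N^{3-o(1)}$ gates and $O(N^3)$ suffice. For any finite dual the complexity is either $O(N^4)$ or superpolynomial, and an edge-coloured dual on four vertices attains the exponent $4$.
\end{abstract}

\section{Introduction}
\noindent
The subject of this paper is the cost of deciding on which side of a duality pair a graph lies. We first fix the terminology.

A \emph{graph} is a finite nonempty directed graph whose edges have colours from a fixed finite set. Loops are allowed, and an ordered pair may carry edges of several colours. With one colour these are the usual directed graphs. A \emph{tree} or \emph{forest} is a graph whose underlying undirected multigraph is a tree or forest. A \emph{homomorphism} is a map of the vertices that preserves the edges with their directions and colours, and $G\to H$ means that one exists from $G$ to $H$. Graphs that map to each other are \emph{equivalent}, and a \emph{core} is a smallest graph in its equivalence class. An \emph{antichain} is a family in which no member maps to another. We write $G+H$ for the disjoint union, $G[S]$ for an induced subgraph and $[N]$ for $\{1,\dots,N\}$.

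For a family $\As$ let $\Up(\As)$ be the class of graphs to which some member of $\As$ maps. A pair $(\As,\Ds)$ is a \emph{duality pair} if the graphs outside $\Up(\As)$ are exactly those that map to a member of $\Ds$. It is an \emph{antichain} duality pair if both families are antichains. A graph $H$ has \emph{finite duality} if $(\As,\{H\})$ is a duality pair for some finite $\As$, and \emph{tree duality} if this holds for some family $\As$ of trees.

A \emph{partial homomorphism} from $G$ to $H$ is a homomorphism $G[S]\to H$ for a possibly empty set $S\subseteq V(G)$. We call $G$ \emph{$k$-consistent} with $H$ if there is a nonempty family of partial homomorphisms with domains of size at most $k$ that is closed under restriction, and in which every member extends to every larger domain of size at most $k$. The graph $H$ has \emph{bounded width} if, for some $k$, every graph $k$-consistent with $H$ maps to $H$.

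A \emph{monotone circuit} on $[N]$ is a sequence of gates, the last one being the output. A gate is a constant, an input stating that $(i,j)\in[N]^2$ is an edge of a given colour, or the AND or OR of two earlier gates. The \emph{monotone complexity} $\mu_\As(N)$ is the least number of gates in a monotone circuit that accepts exactly the members of $\Up(\As)$ with vertex set $[N]$. If the dual is $\{H\}$ we also write $\mu_H(N)$.

The shape of the antichains with a finite dual is well understood.

\begin{theorem}[\cite{NT,FNT}]\label{th:NT}
A finite antichain has a finite dual if and only if its members are equivalent to forests. A graph with finite duality is the dual of a finite family of trees.
\end{theorem}

Erd\H os, Tardif and Tardos began the study of infinite left sides, and completed it with P\'alv\"olgyi.

\begin{theorem}[\cite{ETT,EPTT}]\label{th:ETT}
There are antichain duality pairs $(\As,\Ds)$ with $\As$ infinite and $\Ds$ finite. In every such pair the members of $\As$ are equivalent to forests.
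\end{theorem}

\noindent By \cite{EPTT} an antichain of core forests has a finite dual exactly if it is regular in the sense of automata theory.

A main reason for studying dualities is that simple obstructions give efficient algorithms \cite{HNZ,FV}. These algorithms propagate information between small sets of vertices, and they translate into monotone circuits of polynomial size \cite{ACY,FV}. One would like to know that, conversely, an efficient monotone algorithm always comes from simple obstructions. For a single dual graph a rough converse follows from the lifting theorem of Garg, G\"o\"os, Kamath and Sokolov; see also \cite{GKRS,CO}.

\begin{theorem}[\cite{FV,GGKS}]\label{th:known}
The function $\mu_H$ is bounded by a polynomial if and only if $H$ has bounded width.
\end{theorem}

Two questions remain. The first is what happens when $\Ds$ is infinite. Lifting theorems \cite{GGKS,LMMPZ,RV} then still bound the number of vertices that have to be looked at together. But this no longer characterizes efficiency, as the obstructions may be paths that spell the words of a hard language. The second question is what the polynomial is when $\Ds$ is finite. The width does not tell, since it is the same for the pairs in Theorems~\ref{th:NT} and~\ref{th:ETT}.

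We answer the first question for all duality pairs. A \emph{$k$-program} consists of relation symbols $P_1,\dots,P_m$, the last one of arity $0$, and finitely many rules
\[
P_i(\bar x)\leftarrow\alpha_1,\dots,\alpha_\ell .
\]
Here $\bar x$ is a tuple of distinct variables, each atom $\alpha$ is an edge relation or some $P_j$ with $j<i$ applied to variables, and a rule contains at most $k$ variables. In a graph, $P_i$ holds for a tuple if for one of its rules the remaining variables can be given values that make all the atoms on the right true. The program \emph{accepts} the graph if $P_m$ holds. Its \emph{size} is the total number of atoms in its rules. This is a non-recursive Datalog program. Unlike a circuit, it has no access to the names or the order of the vertices.

\begin{theorem}\label{th:program}
Let $(\As,\Ds)$ be any duality pair. If $\mu_\As(N)=O(N^{k+1-\varepsilon})$ for an integer $k\ge2$ and some $\varepsilon>0$, then for every $n$ there is a $k$-program of size $n^{O(1)}$ that decides $\Up(\As)$ on the graphs with at most $n$ vertices. Conversely, if such programs exist for some $k$, then $\mu_\As$ is bounded by a polynomial.
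\end{theorem}

This is a homomorphism preservation theorem for monotone circuits of polynomial size, in the sense in which Rossman's theorem \cite{Ros} is one for first-order logic. Our answer to the second question is the following.

\begin{theorem}\label{th:finite}
Let $H$ be a graph.
\begin{enumerate}[{\rm(i)}]
\item If $H$ has finite duality, then $\mu_H(N)=O(N^2)$. Otherwise $\mu_H(N)\ge N^{3-o(1)}$.
\item If $H$ has tree duality, then $\mu_H(N)=O(N^3)$.
\item If $H$ has bounded width, then $\mu_H(N)=O(N^4)$. Some graph of bounded width with four vertices and four edge colours has $\mu_H(N)\ge N^{4-o(1)}$.
\end{enumerate}
\end{theorem}

\noindent It follows that every infinite-finite antichain duality pair has exponent exactly $3$. We do not determine the exponent of every graph of bounded width, and we do not know whether values strictly between $3$ and $4$ occur.

In Section~\ref{sec:why} we turn a monotone circuit into a single pass of local propagation. In Section~\ref{sec:any} we deduce Theorem~\ref{th:program} and its consequences for symmetric circuits and for antichains. In Section~\ref{sec:finite} we prove Theorem~\ref{th:finite}. There we use that the pass follows the order of the gates.

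\section{Why local propagation?}\label{sec:why}
\noindent
Let $G$ and $H$ be graphs and let $S_1,\dots,S_s$ be subsets of $V(G)$. For $t=1,\dots,s$ let $F_t$ be the set of homomorphisms $f:G[S_t]\to H$ such that, for every $t'<t$, the map $f$ agrees on $S_t\cap S_{t'}$ with some member of $F_{t'}$. We say that the sequence \emph{refutes} $G\to H$ if $F_s$ is empty. The restrictions of a homomorphism $G\to H$ belong to the sets $F_t$, so only false statements are refuted.

\begin{theorem}\label{th:sim}
Let $k\ge2$, let $C$ be a monotone circuit with $s$ gates that decides $\Up(\As)$ on $[N]$, and let $H\notin\Up(\As)$ have at most $h$ vertices. Then there are sets $U_1,\dots,U_s\subseteq[N]$ of size at most
\[
q=\big(2h\log_2(2sN)\big)^{c(k)}
\]
with the following property. If $G\in\Up(\As)$, $V(G)\subseteq[N]$, and each of the sets $S_t=U_t\cap V(G)$ has at most $k$ elements, then $S_1,\dots,S_s$ refutes $G\to H$. The constant $c(k)$ depends only on $k$.
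\end{theorem}

The proof uses Razborov's method of approximation by closed families \cite{Raz,AB}, with random maps to $H$ in place of his random colourings. Sunflowers are used in a related way in the lifting theorems of \cite{LMMPZ,RV}. We express disjointness of the petals by hashing, as in colour coding \cite{AYZ}, so that a small program can compute the closure.

In the construction and in the next three lemmas $H$ is an arbitrary graph with at most $h$ vertices. It may belong to $\Up(\As)$.

Let $r\ge2$ be the least power of two with
\begin{equation}\label{eq:r}
s\,(Nh+1)^k\,e^{-r/h^k}<h^{-k}.
\end{equation}
Regard $[N]$ as a subset of the smallest field of characteristic two with at least $\max(N,r)$ elements, and fix a map from this field onto $[r]$ with fibres of equal size. Let $\Phi$ be the family of maps $[N]\to[r]$ obtained by composing it with the polynomials of degree less than $2k$. Then $|\Phi|\le(2\max(N,r))^{2k}$. A random polynomial gives a member of $\Phi$ whose values at any $2k$ distinct points are independent and uniform.

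A \emph{pattern} is a map from a subset of $[N]$ of size at most $k$ to $V(H)$. There are at most $(Nh+1)^k$ patterns. A family $\Ps$ of patterns is \emph{closed} if it satisfies two conditions.
\begin{enumerate}[(C1)]
\item Every pattern that extends a member of $\Ps$ is in $\Ps$.
\item Let $p$ be a pattern and $\phi\in\Phi$. Suppose that for each $j\in[r]$ the family $\Ps$ contains an extension $p_j$ of $p$ with $\dom p_j\setminus\dom p\subseteq\phi^{-1}(j)$. Then $p\in\Ps$.
\end{enumerate}
Intersections of closed families are closed, so every family has a closure.

We assign a closed family $\Ps_t$ to each gate $t$. The constant $0$ gets the empty family and the constant $1$ gets all patterns. The input for an edge $(i,j)$ of a given colour gets the closure of the family of patterns $p$ on $\{i,j\}$ for which $(p(i),p(j))$ is an edge of that colour in $H$. The AND of gates $t'$ and $t''$ gets $\Ps_{t'}\cap\Ps_{t''}$, and their OR gets the closure of $\Ps_{t'}\cup\Ps_{t''}$.

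\begin{lemma}\label{lem:sound}
If $\Ps_s$ is nonempty, then $H\in\Up(\As)$.
\end{lemma}

\begin{proof}
Choose $\pi:[N]\to V(H)$ uniformly at random. Let $H_\pi$ be the graph on $[N]$ in which $(i,j)$ is an edge of a colour exactly if $(\pi(i),\pi(j))$ is an edge of that colour in $H$. Then $H_\pi\to H$.

Compute each closure by adding one pattern at a time, and fix the patterns $p_1,\dots,p_r$ whenever a pattern $p$ is added by (C2). Call $\pi$ \emph{bad} if, for one of these additions, it extends $p$ but none of the $p_j$. The sets $\dom p_j\setminus\dom p$ are pairwise disjoint. So, given that $\pi$ extends $p$, the events that it extends $p_j$ are independent, and each has probability at least $h^{-k}$. There are at most $s(Nh+1)^k$ additions, and by \eqref{eq:r} the map $\pi$ is bad with probability less than $h^{-k}$.

If $\pi$ is not bad and extends a member of one of the closures, then it extends a member of the family that was closed. By induction on $t$, if such a $\pi$ extends a member of $\Ps_t$, then gate $t$ is true on $H_\pi$. A fixed member of $\Ps_s$ is extended with probability at least $h^{-k}$, hence by some $\pi$ that is not bad. For this $\pi$ we have $H_\pi\in\Up(\As)$, and so $H\in\Up(\As)$.
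\end{proof}

Let $V_t\subseteq[N]$ be the union of the domains of the members of $\Ps_t$ that are minimal under restriction.

\begin{lemma}\label{lem:small}
We have $|V_t|\le k\cdot k!\,(2r^{k+1}h^k)^k$ for every $t$.
\end{lemma}

\begin{proof}
Put $\ell=2r^{k+1}$ and suppose that the minimal members have more than $k!(\ell h^k)^k$ different domains. By the sunflower lemma \cite{ER}, some $\ell h^k+1$ of these domains pairwise intersect in the same set $S$. Discard $S$ itself if it is among them, and take one minimal member on each remaining domain. At least $\ell$ of these members have the same restriction $p$ to $S$. The parts of their domains outside $S$, the petals, are nonempty and pairwise disjoint.

Choose $\phi\in\Phi$ at random and let $X_j$ count the petals contained in $\phi^{-1}(j)$. This is a sum of pairwise independent indicators with mean at least $\ell r^{-k}=2r$. By Chebyshev's inequality $X_j=0$ has probability at most $1/(2r)$. So for some $\phi$ all the $X_j$ are positive. Now (C2) gives $p\in\Ps_t$, which contradicts minimality.
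\end{proof}

Put $U_t=\emptyset$ for a constant, $U_t=\{i,j\}$ for an input concerning the pair $(i,j)$, and $U_t=V_{t'}\cup V_{t''}$ for the AND or OR of $t'$ and $t''$. By \eqref{eq:r} and Lemma~\ref{lem:small} we have $|U_t|\le q$ for a suitable $c(k)$.

\begin{lemma}\label{lem:complete}
Let $G\in\Up(\As)$ with $V(G)\subseteq[N]$, and suppose that each set $S_t=U_t\cap V(G)$ has at most $k$ elements. Then $F_s\subseteq\Ps_s$.
\end{lemma}

\begin{proof}
Run $C$ on $G$, with the other elements of $[N]$ added as isolated vertices. The output is true. We show by induction that $F_t\subseteq\Ps_t$ for every true gate $t$. For constants and inputs this holds by definition.

Let $t'$ be a true gate that feeds into $t$, and let $f\in F_t$. Some $f'\in F_{t'}$ agrees with $f$ on $S_t\cap S_{t'}$. By induction $f'\in\Ps_{t'}$, so $f'$ extends a minimal member $p$ of $\Ps_{t'}$. The domain of $p$ lies in $S_{t'}$ and in $V_{t'}\subseteq U_t$, hence in $S_t\cap S_{t'}$. So $f$ extends $p$. As $|S_t|\le k$, condition (C1) gives $f\in\Ps_{t'}$. This applies to both gates feeding a true AND and to at least one gate feeding a true OR. In either case $f\in\Ps_t$.
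\end{proof}

Theorem~\ref{th:sim} follows, since for $H\notin\Up(\As)$ the family $\Ps_s$ is empty by Lemma~\ref{lem:sound}.

The sets $U_t$ do not depend on $G$, so we can meet the condition on $G$ by chance. If the $n$ vertices of $G$ are placed in $[N]$ by a uniformly random injection, then
\begin{equation}\label{eq:place}
\Pr\big[\,|U_t\cap V(G)|>k\text{ for some }t\,\big]\le s\left(\frac{qn}{N}\right)^{k+1}.
\end{equation}

\section{Arbitrary duality pairs}\label{sec:any}
\noindent
Nothing is assumed about $\As$ and $\Ds$ in this section. To decide a graph we let the graph itself play the role of $H$, and we use a circuit built for many more vertices than it has.

\subsection{From circuits to programs}

\begin{proof}[Proof of Theorem~\ref{th:program}]
For the converse statement take an OR for each relation symbol and each tuple of vertices, and an AND for each rule and each assignment of its variables. A $k$-program of size $m$ gives in this way a monotone circuit on $[n]$ with $O(mn^k)$ gates.

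Now assume $\mu_\As(N)=O(N^{k+1-\varepsilon})$. Let $n\ge2$, $h=n$ and $N=n^c$, and take a smallest circuit $C$ on $[N]$. If the constant $c$ is large enough, then the right side of \eqref{eq:place}, which is $O(N^{-\varepsilon}(qn)^{k+1})$, is less than $1$.

Let $H$ have at most $n$ vertices and form the families $\Ps_t$. We claim that $H\in\Up(\As)$ if and only if $\Ps_s$ is nonempty. One direction is Lemma~\ref{lem:sound}. If $H\in\Up(\As)$, then by \eqref{eq:place} some copy $G$ of $H$ in $[N]$ satisfies the hypothesis of Lemma~\ref{lem:complete}. Since $G\to H$, the set $F_s$ is nonempty, and therefore so is $\Ps_s$.

It remains to compute the families $\Ps_t$ by a program that does not depend on $H$. Note that $r$ and $\Phi$ do not depend on $H$. Put $L=(Nn+1)^k$, so that every closure is reached after $L$ rounds of applying (C1) and (C2). Below $S$ and $T$ range over the subsets of $[N]$ of size at most $k$. For each gate $t$ and $0\le\ell\le L$ we have a symbol $P_{t,\ell,S}$, which describes the patterns on $S$ present after $\ell$ rounds. We also have auxiliary symbols $Q_{t,\ell,S,\phi,j}$ for $\phi\in\Phi$ and $j\in[r]$. A symbol with the index $S$ always has the arguments $(x_i)_{i\in S}$, and we omit them.

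The constant $1$ has the rule for $P_{t,0,\emptyset}$ with an empty right side. An input has the rule $P_{t,0,\{i,j\}}\leftarrow E(x_i,x_j)$, where $E$ is the edge relation of its colour. The AND of $t'$ and $t''$ has the rules $P_{t,0,S}\leftarrow P_{t',L,S},P_{t'',L,S}$. Their OR has the rules $P_{t,0,S}\leftarrow P_{t',L,S}$ and $P_{t,0,S}\leftarrow P_{t'',L,S}$. For every gate and every $\ell<L$ we add
\begin{align*}
P_{t,\ell+1,T}&\leftarrow P_{t,\ell,S} &&\text{for }S\subseteq T,\\
Q_{t,\ell,S,\phi,j}&\leftarrow P_{t,\ell,T} &&\text{for }S\subseteq T\text{ with }T\setminus S\subseteq\phi^{-1}(j),\\
P_{t,\ell+1,S}&\leftarrow Q_{t,\ell,S,\phi,1},\dots,Q_{t,\ell,S,\phi,r} &&\text{for }\phi\in\Phi.
\end{align*}
On input $H$ the relation $P_{t,L,S}$ consists of the members of $\Ps_t$ with domain $S$. The final symbol is derived from each $P_{s,L,S}$. The variables of any rule are indexed by a single set of size at most $k$. The numbers $s$, $N$, $L$, $r$ and $|\Phi|$ are polynomial in $n$, and hence so is the size of the program.
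\end{proof}

The same proof works for relational structures of any finite signature whose arities are at most $k$.

A circuit with gates of arbitrary fan-in is \emph{symmetric} if every permutation of the vertices extends to an automorphism of the circuit.

\begin{corollary}
If a class of graphs closed under homomorphisms has monotone circuits of polynomial size, then it has symmetric monotone circuits of polynomial size. If the given circuits can be constructed in polynomial time, then the class is definable in fixed-point logic with counting.
\end{corollary}

\begin{proof}
Such a class equals $\Up(\As)$ for some $\As$. The circuit obtained from a program in the first paragraph of the last proof is symmetric, and the program is constructed from $C$ in polynomial time. By a theorem of Anderson and Dawar \cite{AD}, a class decided by symmetric circuits that can be constructed in polynomial time is definable in fixed-point logic with counting.
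\end{proof}

\subsection{Obstructions}

Theorem~\ref{th:program} can be read as a statement about the left sides of duality pairs. Unfolding a derivation of the final symbol of a $k$-program gives a graph of treewidth less than $k$, and the program accepts exactly the graphs to which one of these unfoldings maps. The rules generate the unfoldings just as a tree automaton generates a regular family. Finite antichain duals come from forests generated by a fixed number of rules \cite{EPTT}. Polynomial monotone complexity means that, as far as $n$-vertex graphs can tell, the obstructions have bounded treewidth and are generated by $n^{O(1)}$ rules.

For antichains the original obstructions must have small treewidth too. Statements of the next kind can also be drawn from the lifting theorems cited above. We include the short proof because we need part (i).

\begin{lemma}\label{lem:width}
Let $k\ge2$ and $\varepsilon>0$, and suppose that $\mu_\As(N)\le N^{k+1-\varepsilon}$ for infinitely many $N$.
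\begin{enumerate}[{\rm(i)}]
\item If $G\in\Up(\As)$ is $k$-consistent with $H$, then $H\in\Up(\As)$.
\item If $\As$ is an antichain of cores, then its members have treewidth less than $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $H\notin\Up(\As)$. For a suitable large $N$, Theorem~\ref{th:sim} and \eqref{eq:place} give sets $S_t$ of size at most $k$ that refute $G\to H$. Take a family that witnesses $k$-consistency. By induction on $t$ its members with domain $S_t$ belong to $F_t$. So $F_s$ is nonempty, a contradiction.

(ii) By \cite{ABD}, a core $A$ of treewidth at least $k$ is $k$-consistent with some graph $B$ such that $A\not\to B$. Then $A$ is also $k$-consistent with the product $A\times B$. If $A\in\As$, part (i) gives $A'\in\As$ with $A'\to A\times B\to A$. So $A'=A$ and $A\to B$, a contradiction.
\end{proof}

\section{Duality pairs with a finite dual}\label{sec:finite}
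\noindent
In this section $H$ is fixed, so for circuits of polynomial size the sets in Theorem~\ref{th:sim} have polylogarithmic size. We begin with the upper bounds in Theorem~\ref{th:finite}.

\subsection{Upper bounds}

Walks may traverse edges in either direction. We use the following form of Kozik's theorem; see also \cite{Zhuk}.

\begin{theorem}[\cite{Koz}]\label{th:kozik}
Let $H$ be a core of bounded width, and let each vertex $v$ of a graph $G$ have a nonempty list $L_v\subseteq V(H)$. Suppose that for every $v$ and $a\in L_v$, every closed walk of $G$ starting at $v$ can be followed in $H$ from $a$ back to $a$, with the same colours and directions and within the lists. Then $G\to H$.
\end{theorem}

\begin{lemma}\label{lem:upper}
We have $\mu_H(N)=O(N^2)$ if $H$ has finite duality, $\mu_H(N)=O(N^3)$ if it has tree duality, and $\mu_H(N)=O(N^4)$ if it has bounded width.
\end{lemma}

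\begin{proof}
Whether a fixed tree maps to the input graph $G$ is computed from the leaves upwards with $O(N^2)$ gates. With Theorem~\ref{th:NT} this gives the first bound.

For the other two bounds we may assume that $H$ is a core. We start with full lists and delete values in rounds. For each round, $v\in[N]$ and $a\in V(H)$ a gate records that $a$ has been deleted at $v$. The lists are stable after $N|V(H)|$ rounds, and the circuit accepts if one of them is empty.

For tree duality we delete $a$ at $v$ if, for some edge at $v$, all the corresponding neighbours of $a$ have been deleted at the other end. A round takes $O(N^2)$ gates. This is the usual consistency check, which empties a list exactly if some tree maps to $G$ but not to $H$ \cite{HNZ,FV}.

For bounded width a round forms an auxiliary directed graph on the pairs $(v,X)$ with $X\subseteq V(H)$. It has an arc from $(v,X)$ to $(w,Y)$ if some edge of $G$ joins $v$ and $w$, and every corresponding neighbour of an element of $X$ is in $Y$ or has been deleted at $w$. Each arc is given by a monotone formula of constant size, and Warshall's algorithm computes the transitive closure with $O(N^3)$ gates. We delete $a$ at $v$ if some $(v,Y)$ with $a\notin Y$ can be reached from $(v,\{a\})$. No value used by a homomorphism is ever deleted. Suppose that the stable lists are nonempty, and take $a\in L_v$ and a closed walk at $v$. The sets of list values that can be reached from $a$ along this walk form a directed walk in the auxiliary graph, so the last of them contains $a$. Thus $G\to H$ by Theorem~\ref{th:kozik}.
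\end{proof}

\subsection{Graphs built in stages}

Both lower bounds come from long thin graphs through which a refutation has to work its way. A sequence of small sets chosen in advance waits about $N^d$ steps for $d$ given vertices to appear together. If it has to wait almost $N$ times, its length is almost $N^{d+1}$. Counting of this kind is used in \cite{Epp} for non-adaptive shortest path algorithms. We must also allow for refutations that start in many places.

Fix $d\ge2$. Let $V(G)$ be partitioned into \emph{stages} $W_1,\dots,W_n$. Given $K\subseteq[n]$, we call the indices in $K$ \emph{open} and the other indices in $[n]$ \emph{shut}. For a shut index $i$ let $i^-$ be the previous shut index, or $0$ if there is none, and let $i^+$ be the next shut index, or $n+1$ if there is none. Put
\[
I(i)=\{i^-,\dots,i^+\}\setminus\{i\}.
\]
A set $S\subseteq V(G)$ \emph{reaches} the shut index $i$ \emph{from} $j\in I(i)$ if $|S\cap W_i|\ge d$, and either $j\in\{0,n+1\}$ or $S$ meets $W_j$.

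A \emph{$d$-strategy} assigns to each proper subset $K$ of $[n]$ a family $\Sigma_K$ of partial homomorphisms from $G$ to $H$ such that the following hold.
\begin{enumerate}[(S1)]
\item $\Sigma_K$ contains the empty map and is closed under restriction.
\item If $K\subseteq K'$, then $\Sigma_{K'}\subseteq\Sigma_K$.
\item If $S$ reaches no shut index, then every member of $\Sigma_K$ with domain contained in $S$ extends to a member of $\Sigma_K$ with domain $S$.
\end{enumerate}

\begin{lemma}\label{lem:stages}
Fix $H$, $d$ and $w$. Suppose that for every $n$ there is a graph $G_n\not\to H$ with $n$ stages of at most $w$ vertices each and with a $d$-strategy. Then $\mu_H(N)\ge N^{d+1-o(1)}$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<1$ and an integer $k>2(d+1)/\varepsilon$. Let $N$ be large and suppose that a circuit with $s\le N^{d+1-\varepsilon}$ gates exists. Take the sets $U_t$ of Theorem~\ref{th:sim}; here $q=N^{o(1)}$. Put $n=\lfloor N^{1-\varepsilon/2}\rfloor$, place $G=G_n$ in $[N]$ at random, and let $S_t=U_t\cap V(G)$. By \eqref{eq:place} these sets refute $G\to H$ with probability $1-o(1)$.

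Start with $K=\emptyset$ and go through $t=1,\dots,s$. As long as $S_t$ reaches some shut index $i$ from some $j$, add $i$ to $K$, and add $j$ as well if $j\in[n]$. We call the triple $(t,i,j)$ a \emph{step}. Let $K_t$ be the set $K$ when we have finished with $t$. With respect to $K_t$ the set $S_t$ reaches no shut index.

Suppose that $K_s\ne[n]$. We claim that every $f\in\Sigma_{K_t}$ with domain $S_t$ belongs to $F_t$. Let $t'<t$. The restriction of $f$ to $S_t\cap S_{t'}$ is in $\Sigma_{K_{t'}}$ by (S1) and (S2). By (S3) it extends to a member of $\Sigma_{K_{t'}}$ with domain $S_{t'}$, and by induction this member is in $F_{t'}$. This proves the claim. Extending the empty map shows that $F_s$ is nonempty, so there is no refutation. It is therefore enough to show that $K_s=[n]$ has probability $o(1)$.

If $K_s=[n]$, then at least $m=\lceil n/2\rceil$ steps are made. Call a sequence of triples \emph{legal} if their first entries do not decrease and each triple is a possible step with respect to the indices opened by the earlier ones. We estimate the expected number of legal sequences of length $m$ with given first entries $t_1\le\dots\le t_m$.

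Whether a given sequence is legal depends only on the positions of the stages that it opens. Condition on these positions, and let $U$ be the set $U_t$ belonging to the next prescribed $t$. The other vertices are still placed at random, and $wn\le N/2$. Put $\lambda=2wq/N$. A given shut stage has $d$ vertices in $U$ with probability at most $\lambda^d$. The probability that, in addition, a second given shut stage meets $U$ is at most $\lambda^{d+1}$.

Now we count the possible next steps $(t,i,j)$. If $j$ is not shut, then it is $0$, $n+1$, or the index of one of the at most $q$ open stages that meet $U$. Each such $j$ lies in $I(i)$ for at most two shut indices $i$. If $j$ is shut, then $j\in\{i^-,i^+\}$, which leaves at most $2n$ pairs. So the expected number of possible next steps is at most
\[
\rho=2(q+2)\lambda^d+2n\lambda^{d+1}=N^{-d+o(1)}.
\]
By induction the expected number of legal sequences with the given first entries is at most $\rho^m$. Hence
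\[
\Pr\big[K_s=[n]\big]\le\binom{s+m}{m}\rho^m\le\left(\frac{e(s+m)\rho}{m}\right)^m\le\left(N^{-\varepsilon/2+o(1)}\right)^m=o(1).\qedhere
\]
\end{proof}

\subsection{Infinite-finite duality pairs}

The graphs that we need for the cubic bound were introduced by Larose, Loten and Tardif. Given $H$ and $m\ge1$, take the vertices $(\ell,a,b)$ with $0\le\ell\le m$ and $a,b\in V(H)$. Join $(\ell,a,b)$ to $(\ell',a',b')$ by an edge of a colour if $|\ell-\ell'|\le1$ and both $(a,a')$ and $(b,b')$ are edges of that colour. Then identify the vertices of \emph{layer} $\ell=0$ that have the same $a$, and the vertices of layer $m$ that have the same $b$. Call the result $R_m(H)$. The projection $\pi_1(\ell,a,b)=a$ is a homomorphism to $H$ once layer $m$ is removed, and $\pi_2(\ell,a,b)=b$ is one once layer $0$ is removed.

\begin{theorem}[\cite{LLT}]\label{th:LLT}
A graph $H$ has finite duality if and only if $R_m(H)\to H$ for some $m$.
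\end{theorem}

\begin{lemma}\label{lem:cubic}
If $H$ does not have finite duality, then $\mu_H(N)\ge N^{3-o(1)}$.
\end{lemma}

\begin{proof}
Let $G_n=R_{2n-1}(H)$, and let $W_i$ consist of the layers $2i-2$ and $2i-1$. By Theorem~\ref{th:LLT} we have $G_n\not\to H$. By Lemma~\ref{lem:stages} it suffices to give a $2$-strategy.

Given $K\ne[n]$, cut the sequence of layers between the two layers of each shut stage. This leaves at least two \emph{segments}. A \emph{labelling} gives each segment, and all of its vertices, the label $1$ or $2$. The first segment must have the label $1$ and the last one the label $2$. Put a map $f:S\to V(H)$ in $\Sigma_K$ if there is a labelling $\sigma$ that is constant on $S\cap W_i$ for every shut $i$ and satisfies $f(v)=\pi_{\sigma(v)}(v)$ for all $v\in S$.

An edge inside $S$ lies in one segment or in one shut stage, so its ends have the same label. Hence $f$ is a partial homomorphism. Condition (S1) is clear. A labelling for $K'\supseteq K$ is also a labelling for $K$, and it is constant on the stages with indices in $K'$. This gives (S2).

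For (S3) let $\sigma$ define $f$ on $S_0\subseteq S$. Consider a shut index $i$ with $|S\cap W_i|\ge2$. As $S$ does not reach $i$, neither of the two segments meeting $W_i$ is the first or the last, and they contain no vertex of $S$ outside $W_i$. Give both segments the label that $\sigma$ has on $S_0\cap W_i$, or the label $1$ if this set is empty. Different such indices $i$ concern different segments, and no label changes on $S_0$. The new labelling defines the required extension.
\end{proof}

\begin{corollary}
If $(\As,\Ds)$ is an antichain duality pair with $\As$ infinite and $\Ds$ finite, then $N^{3-o(1)}\le\mu_\As(N)\le O(N^3)$.
\end{corollary}

\begin{proof}
As $\Ds$ is an antichain, for $D\in\Ds$ we have $G\not\to D$ if and only if $G+D\in\Up(\As)$. So $\mu_D(N)\le\mu_\As(N+|V(D)|)$. We also have $\mu_\As(N)\le\sum_{D\in\Ds}(\mu_D(N)+1)$.

By Theorem~\ref{th:ETT} we may assume that $\As$ consists of forests. If $G\not\to D$, then some $A\in\As$ maps to $G+D$. Since $A\not\to D$, some component of $A$ maps to $G$ but not to $D$. Thus every $D\in\Ds$ has tree duality, and Lemma~\ref{lem:upper} gives the upper bound.

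Suppose that every $D\in\Ds$ is the dual of a finite family. The disjoint unions of one member of each of these families form a finite family $\mathcal B$ with $\Up(\mathcal B)=\Up(\As)$. As $\As$ is an antichain, each of its members is equivalent to a member of $\mathcal B$, and so $\As$ is finite. This contradiction shows that Lemma~\ref{lem:cubic} applies to some $D\in\Ds$.
\end{proof}

\subsection{A dual of exponent four}

The last example completes the proof of Theorem~\ref{th:finite}. In it one has to find many odd cycles, each of which matters only after the previous one has been found.

\begin{example}
Let $H_0$ have the vertices $a,b,*,\top$ and edges of four colours.
\begin{enumerate}[{\rm(1)}]
\item The \emph{plain} edges are $(\top,\top)$ and all pairs in $\{a,b,*\}^2$ except $(a,a)$ and $(b,b)$.
\item The \emph{trigger} edges are all pairs except $(\top,*)$.
\item The \emph{start} edges are all pairs whose tail is not $*$.
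\item The \emph{stop} edges are all pairs whose tail is not $\top$.
\end{enumerate}
Then $H_0$ has bounded width and $N^{4-o(1)}\le\mu_{H_0}(N)\le O(N^4)$.
\end{example}

\begin{proof}
In a graph $G$ let the \emph{active} and the \emph{fired} vertices form the smallest sets with the following properties. The tail of a start edge is active. The head of a trigger edge with a fired tail is active. The vertices of a closed walk of odd length that uses only plain edges and active vertices are fired. If one end of a plain edge is fired, then so is the other.

A homomorphism to $H_0$ sends no active vertex to $*$ and sends every fired vertex to $\top$. So none exists if the tail of a stop edge is fired. Otherwise we obtain one by sending the fired vertices to $\top$, the inactive unfired vertices to $*$, and the remaining vertices to $a$ and $b$ according to a proper $2$-colouring of their plain edges. The two sets are computed by a monotone circuit of polynomial size. So $H_0$ has bounded width by Lemma~\ref{lem:width}(i), and Lemma~\ref{lem:upper} gives the upper bound.

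For the lower bound let each stage $W_i$ of $G_n$ be a triangle of plain edges. Add a trigger edge from every vertex of $W_i$ to every vertex of $W_{i+1}$, start loops on $W_1$, and stop loops on $W_n$. The triangles fire one after the other, so $G_n\not\to H_0$. We give a $3$-strategy.

Put $f:S\to V(H_0)$ in $\Sigma_K$ if $f$ takes each of the values $a$ and $b$ at most once in each stage, and there is a set $Z\subseteq\{0,\dots,n\}$ such that
\begin{enumerate}[(A)]
\item $0\in Z$ and $n\notin Z$;
\item if $i-1\in Z$ and $i$ is open, then $i\in Z$;
\item for $v\in S\cap W_i$ we have $f(v)=\top$ exactly if $i\in Z$, and $f(v)\ne*$ if $i-1\in Z$.
\end{enumerate}
Such a map preserves the edges of all four colours. The empty map is witnessed by $Z=\{0,\dots,i-1\}$, where $i$ is the first shut index. The rest of (S1) and (S2) are immediate.

For (S3) let $f\in\Sigma_K$ have domain $S_0\subseteq S$, where $S$ reaches no shut index. Let $Z$ be generated by rule (B) from $0$ and from the indices of the stages in which $f$ takes the value $\top$. This set is contained in every witness for $f$, and it is itself a witness. We extend $f$ on each stage $W_i$ separately. If $i\in Z$, the new vertices get the value $\top$. If neither $i$ nor $i-1$ is in $Z$, they get the value $*$.

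In the remaining case $i-1\in Z$ and $i\notin Z$, so $i$ is shut. By the choice of $Z$ there is an index $j<i$ such that $j=0$ or $S_0$ meets $W_j$, and all indices strictly between $j$ and $i$ are open. Thus $j\in I(i)$. As $S$ does not reach $i$, we have $|S\cap W_i|\le2$. The values of $f$ in $W_i$ are distinct and lie in $\{a,b\}$, and we give the new vertices the unused values among $a$ and $b$. The extended map is witnessed by the same set $Z$. This proves (S3), and Lemma~\ref{lem:stages} gives $\mu_{H_0}(N)\ge N^{4-o(1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACY} F. Afrati, S. Cosmadakis, M. Yannakakis, On Datalog vs.\ polynomial time, \emph{J. Comput. System Sci.} 51 (1995).

\bibitem{AB} N. Alon, R. Boppana, The monotone circuit complexity of Boolean functions, \emph{Combinatorica} 7 (1987).

\bibitem{AYZ} N. Alon, R. Yuster, U. Zwick, Color-coding, \emph{J. ACM} 42 (1995).

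\bibitem{AD} M. Anderson, A. Dawar, On symmetric circuits and fixed-point logics, \emph{Theory Comput. Syst.} 60 (2017).

\bibitem{ABD} A. Atserias, A. Bulatov, V. Dalmau, On the power of $k$-consistency, \emph{Proc. ICALP} (2007).

\bibitem{CO} B. P. Cavalar, I. C. Oliveira, Constant-depth circuits vs.\ monotone circuits, \emph{Proc. CCC} (2023).

\bibitem{Epp} D. Eppstein, Lower bounds for non-adaptive shortest path relaxation, \emph{Proc. WADS} (2023).

\bibitem{ER} P. Erd\H os, R. Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960).

\bibitem{EPTT} P. L. Erd\H os, D. P\'alv\"olgyi, C. Tardif, G. Tardos, Regular families of forests, antichains and duality pairs of relational structures, \emph{Combinatorica} 37 (2017); arXiv:1207.4402.

\bibitem{ETT} P. L. Erd\H os, C. Tardif, G. Tardos, On infinite-finite duality pairs of directed graphs, \emph{Order} 30 (2013).

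\bibitem{FV} T. Feder, M. Y. Vardi, The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory, \emph{SIAM J. Comput.} 28 (1998).

\bibitem{FNT} J. Foniok, J. Ne\v set\v ril, C. Tardif, Generalised dualities and maximal finite antichains in the homomorphism order of relational structures, \emph{European J. Combin.} 29 (2008).

\bibitem{GGKS} A. Garg, M. G\"o\"os, P. Kamath, D. Sokolov, Monotone circuit lower bounds from resolution, \emph{Theory Comput.} 16 (2020).

\bibitem{GKRS} M. G\"o\"os, P. Kamath, R. Robere, D. Sokolov, Adventures in monotone complexity and TFNP, \emph{Proc. ITCS} (2019).

\bibitem{HNZ} P. Hell, J. Ne\v set\v ril, X. Zhu, Duality and polynomial testing of tree homomorphisms, \emph{Trans. Amer. Math. Soc.} 348 (1996).

\bibitem{Koz} M. Kozik, Solving CSPs using weak local consistency, \emph{SIAM J. Comput.} 50 (2021).

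\bibitem{LLT} B. Larose, C. Loten, C. Tardif, A characterisation of first-order constraint satisfaction problems, \emph{Log. Methods Comput. Sci.} 3 (2007).

\bibitem{LMMPZ} S. Lovett, R. Meka, I. Mertz, T. Pitassi, J. Zhang, Lifting with sunflowers, \emph{Proc. ITCS} (2022).

\bibitem{NT} J. Ne\v set\v ril, C. Tardif, Duality theorems for finite structures (characterising gaps and good characterisations), \emph{J. Combin. Theory Ser. B} 80 (2000).

\bibitem{Raz} A. A. Razborov, Lower bounds on the monotone complexity of some Boolean functions, \emph{Dokl. Akad. Nauk SSSR} 281 (1985).

\bibitem{RV} S. F. de Rezende, M. Vinyals, Lifting with colourful sunflowers, \emph{Proc. CCC} (2025).

\bibitem{Ros} B. Rossman, Homomorphism preservation theorems, \emph{J. ACM} 55 (2008).

\bibitem{Zhuk} D. Zhuk, Strong subalgebras and the constraint satisfaction problem, \emph{J. Mult.-Valued Logic Soft Comput.} 36 (2021).

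\end{thebibliography}

\end{document}
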